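\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Ex}{\mathbf E}

\begin{document}

\title[Chord power integrals and mean width]{Chord power integrals at given mean width: Heinrich's conjecture fails in dimensions $n\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinrich's conjecture says that, among convex bodies in $\R^n$ of given mean width, balls minimize the chord power integral of order $p$ divided by the squared volume $(1<p\le n)$. The planar case was proved recently. We disprove the conjecture in every dimension $n\ge4$, for the order $p=n$, which governs the variance of the volume of a random hyperplane section. For large $n$ we disprove it for all orders $p\ge2\sqrt n\log n$. We estimate the best constant from both sides, and show that the ball is nevertheless a strict local minimizer whenever $p>2$. The case $n=p=3$ remains open.
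\end{abstract}

\maketitle

\section{Introduction}

The ray transform of the indicator function of a convex body records the lengths of its chords, and the Radon transform records the volumes of its hyperplane sections. Integrals of powers of the chord length are classical objects of integral geometry. They also occur in stereology and stochastic geometry. For instance, when an isotropic Poisson hyperplane process in $\R^n$ is observed in a large convex window, the shape of the window enters the asymptotic variances through the chord power integral of order $n$, see \cite{H2}.

Two extremal problems are attached to these integrals. The upper bound at given volume has long been known, and it is attained by balls \cite[Section 8.6]{SW}. This paper concerns the lower bound at given volume and mean width. The answer suggested by the planar case and by ellipsoids is again the ball. We show that this answer is wrong from dimension four on.

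\section{Summary of earlier results}

We first fix the notation and formulate the problem. After that we list the cases in which it has been solved.

\subsection{Chord power integrals}
A \emph{convex body} is a compact convex set $K\subset\R^n$ with interior points. Its volume is $V(K)$ and its support function is $h_K$. The unit ball $B^n$ has volume $\kappa_n$, the unit sphere $\Sb^{n-1}$ has area $\omega_n=n\kappa_n$, and $\sigma$ is the uniform probability measure on $\Sb^{n-1}$.

For $p>1$, the \emph{chord power integral} is the $p$th power of the $L^p$ norm of the ray transform of $1_K$:
\[
I_p(K)=\omega_n\int\limits_{\Sb^{n-1}}\int\limits_{\xi^\perp}\Big(\int\limits_{-\infty}^{\infty}1_K(x+t\xi)\,dt\Big)^p dx\,d\sigma(\xi).
\]
For $0<\alpha<n$, put
\[
E_\alpha(K)=\frac1{V(K)^2}\int\limits_K\int\limits_K\frac{dx\,dy}{|x-y|^\alpha}.
\]
Writing $y-x$ in polar coordinates, one obtains the classical relation
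\begin{equation}\label{2.1}
I_p(K)=p(p-1)\,V(K)^2E_\alpha(K),\qquad \alpha=n+1-p .
\end{equation}
Whenever $p$ and $\alpha$ occur together below, they are related in this way.

We use the following facts on the intrinsic volumes $V_j$, see \cite{Sch}. They are continuous on compact convex sets in the Hausdorff metric, and they do not depend on the dimension of the ambient space. The mean $j$-volume of the orthogonal projections of $K$ onto $j$-dimensional subspaces is $\kappa_jV_j(K)/V_j(B^n)$, where
\begin{equation}\label{2.2}
V_j(B^n)=\binom nj\frac{\kappa_n}{\kappa_{n-j}} .
\end{equation}
In particular, $V_1$ is proportional to the mean width:
\begin{equation}\label{2.3}
V_1(K)=b_n\int\limits_{\Sb^{n-1}}h_K\,d\sigma,\qquad
b_n=\frac{\omega_n}{\kappa_{n-1}}=\frac{2\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)} .
\end{equation}
The sequence $b_n$ is strictly increasing, and $b_n\sim\sqrt{2\pi n}$.

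\subsection{Lower bounds at given mean width}
By \eqref{2.1} and \eqref{2.3}, minimizing $I_p/V^2$ at given mean width amounts to minimizing the similarity invariant
\[
\Phi_\alpha(K)=V_1(K)^\alpha E_\alpha(K).
\]
This problem was studied by Heinrich in the series of papers \cite{H1,H2,H3,H4}. By \emph{Heinrich's conjecture} we mean the assertion that
\begin{equation}\label{2.4}
\Phi_\alpha(K)\ge\Phi_\alpha(B^n)\qquad(1<p\le n)
\end{equation}
for all convex bodies $K\subset\R^n$.

\begin{theorem}\cite{H3}
Inequality \eqref{2.4} holds for ellipsoids.
\end{theorem}

For $n=p=2$, the conjecture was formulated in \cite{H1} and checked there for triangles, rectangles, regular polygons and ellipses. This case has now been deduced from a study of the planar liquid drop model.

\begin{theorem}\cite[Section 3.3]{Ga}
For $n=p=2$, inequality \eqref{2.4} holds for all convex bodies, with equality only for discs.
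\end{theorem}

Thus the following is known:
\begin{enumerate}
\item the ball is optimal among ellipsoids in every dimension \cite{H3};
\item the cube is optimal among parallelotopes in every dimension \cite{H4};
\item the disc is optimal among all planar convex bodies for $p=2$ \cite{Ga}.
\end{enumerate}
To our knowledge, no counterexample to \eqref{2.4} has been published. A related problem, with the mean distance between two random points in place of $E_\alpha$, was solved in \cite{BGTZ}. The extremal sequences there collapse to segments. Our first family of examples also collapses, but to a ball of dimension at least three.

The paper is arranged as follows. In Section \ref{S3}, we express the variance of the volume of a random $k$-dimensional section through quantities that do not depend on the ambient dimension. In Section \ref{S4}, we estimate the change of $\Phi_\alpha$ when a cap is cut off a ball. The main results are in Section \ref{S5}. Theorems \ref{T5.1} and \ref{T5.2} disprove \eqref{2.4} for $p=n\ge4$, Theorem \ref{T5.3} does so for $p\ge2\sqrt n\log n$ and large $n$, and Theorem \ref{T5.4} determines $\inf\Phi_\alpha^{1/\alpha}$ up to an absolute factor. Section \ref{S6} contains explicit examples, the local minimality of the ball, and the cases left open.

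\section{The $L^2$ norm of the $k$-plane transform}\label{S3}

Let $1\le k\le n-1$ and $j=n-k$. Denote by $dF$ the invariant probability measure on the Grassmannian $G(n,k)$. Affine $k$-planes are written as $x+F$ with $x\in F^\perp$, and they carry the motion invariant measure $dx\,dF$. Restricting this measure to the planes that meet $K$ and normalizing it, we obtain an isotropic uniform random section of $K$. Let $A$ be the $k$-volume of this section and set
\[
Q_k(K)=\frac{\Ex A^2}{(\Ex A)^2}\ge1 .
\]
So $Q_k(K)-1$ is the relative variance of $A$.

\begin{lemma}\label{L3.1}
For every convex body $K\subset\R^n$,
\begin{equation}\label{3.1}
Q_k(K)=\frac{j!\,\kappa_j}{(2\pi)^j}\,\frac{b_k}{b_n}\,V_j(K)E_j(K).
\end{equation}
In particular,
\begin{equation}\label{3.2}
Q_{n-1}(K)=\frac{b_{n-1}}{\pi b_n}\,\Phi_1(K).
\end{equation}
\end{lemma}

\begin{proof}
Let $R_kf(x,F)=\int_Ff(x+y)\,dy$ be the $k$-plane transform of a function $f\ge0$. By Fubini's theorem,
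\[
\int\limits_{F^\perp}R_kf(x,F)^2\,dx=\int\limits_{\R^n}\int\limits_Ff(x)f(x+y)\,dy\,dx .
\]
In polar coordinates one sees that the average over $F$ of the Lebesgue measure on $F$ is $(\omega_k/\omega_n)|y|^{-j}dy$. Hence
\begin{equation}\label{3.3}
\|R_kf\|_{L^2}^2=\frac{\omega_k}{\omega_n}\iint\frac{f(x)f(y)}{|x-y|^{j}}\,dx\,dy .
\end{equation}
This is the well known Plancherel formula for $R_k$, written without the Fourier transform; compare \cite{So}.

The planes meeting $K$ have total measure $N=\kappa_jV_j(K)/V_j(B^n)$. We have $\Ex A=V(K)/N$ and $\Ex A^2=\|R_k1_K\|^2_{L^2}/N$. By \eqref{2.2} and \eqref{3.3},
\[
Q_k(K)=\frac{N\|R_k1_K\|_{L^2}^2}{V(K)^2}
=\frac{\kappa_j\,\kappa_k\omega_k}{\binom nj\kappa_n\omega_n}\,V_j(K)E_j(K).
\]
The duplication formula for the gamma function gives
$\kappa_m\omega_m=\kappa_m\kappa_{m-1}b_m=2(2\pi)^{m-1}b_m/m!$, and \eqref{3.1} follows.
\end{proof}

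By \eqref{3.2}, the case $p=n$ of \eqref{2.4} says that the volume of a random hyperplane section has the least relative variance when the body is a ball.

Next we compute the energies of balls and spheres. For $0<\alpha<n-1$, let
\[
e_\alpha=\iint|\theta-\theta'|^{-\alpha}\,d\sigma(\theta)\,d\sigma(\theta'),\qquad \nu=n-\frac\alpha2 .
\]

\begin{lemma}\label{L3.2}
For $0<\alpha<m$ and for integers $1\le j<m$,
\begin{align}
E_\alpha(B^m)&=\frac{2^{m-\alpha}\,m\,\Gamma(\frac m2+1)\,\Gamma(\frac{m+1-\alpha}2)}{\sqrt\pi\,(m-\alpha)\,\Gamma(m+1-\frac\alpha2)},\label{3.4}\\
V_j(B^m)E_j(B^m)&=\frac{\pi^{j/2}\,m\cdot m!}{j!\,(m-j)\,\Gamma(m+1-\frac j2)}.\label{3.5}
\end{align}
If $2<p\le n$, then
\begin{equation}\label{3.6}
E_\alpha(B^n)=\frac{n^2(p-2)}{(p-1)\nu(\nu-1)}\,e_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
A chord of $B^m$ at distance $|x|$ from the center has length $2\sqrt{1-|x|^2}$. Therefore
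\[
I_q(B^m)=\omega_m2^q\,\frac{\pi^{(m-1)/2}\,\Gamma(\frac q2+1)}{\Gamma(\frac{m+1+q}2)} .
\]
With $q=m+1-\alpha$, formula \eqref{2.1} in $\R^m$ gives \eqref{3.4}. Formula \eqref{3.5} follows from \eqref{2.2}, \eqref{3.4} and the identity $\Gamma(\frac l2+1)\Gamma(\frac{l+1}2)=2^{-l}\sqrt\pi\,l!$ for $l=m-j$.

Under $\sigma\otimes\sigma$, the variable $s=|\theta+\theta'|^2/4$ has the distribution $\mathrm{Beta}(\frac{n-1}2,\frac{n-1}2)$, and $|\theta-\theta'|^2=4(1-s)$. Thus
\[
e_\alpha=\frac{2^{-\alpha}\,\Gamma(n-1)\,\Gamma(\frac{n-1-\alpha}2)}{\Gamma(\frac{n-1}2)\,\Gamma(\nu-1)}
=\frac{2^{n-2-\alpha}\,\Gamma(\frac n2)\,\Gamma(\frac{n-1-\alpha}2)}{\sqrt\pi\,\Gamma(\nu-1)} .
\]
Dividing \eqref{3.4} for $m=n$ by this expression, we get \eqref{3.6}.
\end{proof}

Neither $V_j$ nor $E_\alpha$ refers to the dimension of the ambient space. As a result, bodies of lower dimension compete with $B^n$.

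\begin{lemma}\label{L3.3}
Let $0<\alpha<m<n$ and $Z^m_\varepsilon=B^m\times\varepsilon B^{n-m}\subset\R^n$. Then
\[
E_\alpha(Z^m_\varepsilon)\le E_\alpha(B^m),\qquad \lim_{\varepsilon\to0}V_j(Z^m_\varepsilon)=V_j(B^m)\quad(1\le j\le m).
\]
\end{lemma}

\begin{proof}
The projection onto $\R^m$ does not increase distances, and it takes the uniform distribution on $Z^m_\varepsilon$ to the uniform distribution on $B^m$. This gives the inequality. The limit follows from the continuity of $V_j$.
\end{proof}

\section{Truncated balls}\label{S4}

To reach orders $p$ much smaller than $n$, we need a second family of examples. In this section, $n\ge4$, $3\le p\le n$ and $B=B^n$. For $0<\tau<1$, put
\[
C=\{x\in B\mid x_1>\tau\},\qquad K_\tau=B\setminus C,\qquad \eta=V(C)/\kappa_n .
\]
Let $P$ be the probability measure on $B\times B$ with density proportional to $|x-y|^{-\alpha}$. Since $P(K_\tau\times K_\tau)=1-2P(C\times B)+P(C\times C)$, we have
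\begin{equation}\label{4.1}
\frac{E_\alpha(K_\tau)}{E_\alpha(B)}=\frac{P(K_\tau\times K_\tau)}{(1-\eta)^2}
\le1+\frac{2\big(\eta-P(C\times B)\big)+P(C\times C)}{(1-\eta)^2}.
\end{equation}
We are going to show that, for a suitable $\tau$, both terms of the last numerator are much smaller than $\eta$. Removing the cap then costs so little energy that the decrease of the mean width prevails.

The estimates rest on a comparison of $P$ with a measure in which radii and directions are independent. In polar coordinates $x=r\theta$, $y=r'\theta'$, define the probability measure
\[
dP'=\nu r^{\nu-1}dr\cdot\nu r'^{\,\nu-1}dr'\cdot e_\alpha^{-1}|\theta-\theta'|^{-\alpha}d\sigma(\theta)\,d\sigma(\theta')
\qquad(0<r,r'<1).
\]

\begin{lemma}\label{L4.1}
We have $P\le\big(1+\frac1{p-2}\big)P'$.
\end{lemma}

\begin{proof}
Note that $|x-y|^2=(r-r')^2+rr'|\theta-\theta'|^2\ge rr'|\theta-\theta'|^2$ and that $dx/\kappa_n=nr^{n-1}dr\,d\sigma$. Together with \eqref{3.6}, this yields
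\[
P\le\frac{n^2e_\alpha}{\nu^2E_\alpha(B)}\,P'=\frac{(p-1)(\nu-1)}{(p-2)\,\nu}\,P'.\qedhere
\]
\end{proof}

Let $f(t)=c_n(1-t^2)_+^{(n-3)/2}$ be the density of $\theta_1$ under $\sigma$.

\begin{lemma}\label{L4.2}
If $(n-2)\tau^2\ge1$, then
\begin{align}
\eta-P(C\times B)&\le\tau f(\tau)\Big(\frac\alpha{n^2}+\frac2{n(p-2)}\Big),\label{4.2}\\
P(C\times C)&\le\frac{2f(\tau)}{(n-1)\tau}\,e^{-p\tau^2/2}.\label{4.3}
\end{align}
\end{lemma}

\begin{proof}
Put $H(t)=\int_t^\infty f$ and $\chi(z)=H(\tau)-H(\tau e^z)$ for $z\ge0$. The function $tf(t)$ does not increase for $t\ge(n-2)^{-1/2}$. Hence
\[
\chi(0)=0,\qquad 0\le\chi'\le\tau f(\tau).
\]
A rotation invariant random point $X\in B$ lies in $C$ with probability $H(\tau)-\Ex\chi(-\log|X|)$. This applies to the uniform distribution on $B$ and to the first marginal of $P$.

Let $Z$ be an exponential variable with mean one. Then $-\log|x|$ is distributed as $Z/n$ under the uniform distribution and as $Z/\nu$ under $P'$. Since $\chi\ge0$, Lemma \ref{L4.1} gives
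\begin{align*}
\eta-P(C\times B)&\le\Big(1+\frac1{p-2}\Big)\Ex\chi(Z/\nu)-\Ex\chi(Z/n)\\
&\le\tau f(\tau)\Big(\frac1\nu-\frac1n+\frac1{(p-2)\nu}\Big).
\end{align*}
Here $1/\nu-1/n=\alpha/(2n\nu)$ and $\nu\ge n/2$. This proves \eqref{4.2}.

If $x,y\in C$, then $\theta_1+\theta_1'>2\tau$. Under $P'$ we can write $(\theta+\theta')/2=\sqrt s\,\xi$, where $\xi$ is uniform on the sphere and $s$ is independent of $\xi$. By the proof of Lemma \ref{L3.2}, the distribution of $s$ is $\mathrm{Beta}(\frac{n-1}2,\frac{p-2}2)$. Let $\tilde s$ be independent of $\xi$ with the distribution $\mathrm{Beta}(\frac n2,\frac{p-2}2)$. The ratio of its density to that of $s$ is increasing, so $\tilde s$ dominates $s$ stochastically. With $U=\sqrt{\tilde s}\,\xi_1$, Lemma \ref{L4.1} therefore gives
\[
P(C\times C)\le2\,\mathrm{Prob}(U>\tau).
\]

The variable $\xi_1^2$ is $\mathrm{Beta}(\frac12,\frac{n-1}2)$, and the product of independent $\mathrm{Beta}(a,b)$ and $\mathrm{Beta}(a+b,c)$ variables is $\mathrm{Beta}(a,b+c)$. Thus $U^2$ is $\mathrm{Beta}(\frac12,\frac{n+p-3}2)$. In other words, $U$ has a density of the form $c'(1-t^2)_+^{(n+p-5)/2}$. Moreover,
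\[
\frac{c'}{n+p-3}=\Ex U_+\le\Ex(\xi_1)_+=\frac{c_n}{n-1}.
\]
Consequently,
\begin{align*}
\mathrm{Prob}(U>\tau)&\le\frac{c'}\tau\int\limits_\tau^1t(1-t^2)^{(n+p-5)/2}dt\\
&=\frac{c'(1-\tau^2)^{(n+p-3)/2}}{(n+p-3)\tau}\le\frac{f(\tau)(1-\tau^2)^{p/2}}{(n-1)\tau},
\end{align*}
which implies \eqref{4.3}.
\end{proof}

\begin{proposition}\label{P4.3}
Let $\tau=\tau_n$ satisfy $\tau\to0$ and $n\tau^2\to\infty$ as $n\to\infty$. Then, uniformly in $3\le p\le n$,
\begin{equation}\label{4.4}
\log\frac{\Phi_\alpha(K_\tau)}{\Phi_\alpha(B)}\le\frac{\alpha f(\tau)}{(n\tau)^3}\Big(-1+o(1)+\big(1+o(1)\big)\Lambda\Big),
\end{equation}
where
\begin{equation}\label{4.5}
\Lambda=2n\tau^4+\frac{4n^2\tau^4}{\alpha(p-2)}+\frac{2n^2\tau^2}{\alpha}\,e^{-p\tau^2/2}.
\end{equation}
\end{proposition}

\begin{proof}
Chebyshev's inequality gives $\eta\le1/(n\tau^2)\to0$. By \eqref{4.1} and Lemma \ref{L4.2},
\begin{equation}\label{4.6}
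\log\frac{E_\alpha(K_\tau)}{E_\alpha(B)}\le\big(1+o(1)\big)\frac{\alpha f(\tau)}{(n\tau)^3}\,\Lambda .
\end{equation}

For $x\in K_\tau$ and $\theta\in\Sb^{n-1}$ we have $|x-\theta|\ge(\theta_1-\tau)_+$, and so
\[
\langle x,\theta\rangle=\tfrac12\big(|x|^2+1-|x-\theta|^2\big)\le1-\tfrac12(\theta_1-\tau)_+^2 .
\]
Using \eqref{2.3} and substituting $t=\tau+z/(n\tau)$, we obtain
\[
1-\frac{V_1(K_\tau)}{b_n}\ge\frac12\int\limits_\tau^1(t-\tau)^2f(t)\,dt
=\frac{f(\tau)}{2(n\tau)^3}\int\limits_0^\infty z^2\,\frac{f\big(\tau+\frac z{n\tau}\big)}{f(\tau)}\,dz .
\]
For every fixed $z$,
\[
\frac{f\big(\tau+\frac z{n\tau}\big)}{f(\tau)}=\Big(1-\frac{2z+z^2/(n\tau^2)}{n(1-\tau^2)}\Big)_+^{(n-3)/2}\longrightarrow e^{-z}.
\]
By Fatou's lemma,
\[
\log\frac{V_1(K_\tau)}{b_n}\le-\big(1-o(1)\big)\frac{f(\tau)}{(n\tau)^3}.
\]
Multiplying this by $\alpha$ and adding \eqref{4.6}, we get \eqref{4.4}. None of the terms $o(1)$ depends on $p$.
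\end{proof}

\section{Counterexamples and the size of the best constant}\label{S5}

We begin with sections of an arbitrary dimension $k\ge3$.

\begin{theorem}\label{T5.1}
Let $3\le k\le n-1$. The ball does not minimize the relative variance of the volume of an isotropic uniform random $k$-dimensional section. More precisely,
\[
Q_k\big(B^{n-1}\times[-\varepsilon,\varepsilon]\big)<Q_k(B^n)
\]
for all sufficiently small $\varepsilon>0$.
\end{theorem}

The case of hyperplanes gives our main conclusion.

\begin{theorem}\label{T5.2}
For every $n\ge4$, inequality \eqref{2.4} is false for $p=n$. Moreover,
\[
\inf_KQ_{n-1}(K)<\frac{24}{5\pi}<1.53\quad\text{for all }n\ge4,
\]
whereas $Q_{n-1}(B^n)\sim\sqrt{n/\pi}$ as $n\to\infty$.
\end{theorem}

In high dimensions, \eqref{2.4} can hold only for a vanishing proportion of the orders.

\begin{theorem}\label{T5.3}
There exists $n_0$ such that, whenever $n\ge n_0$ and $2\sqrt n\log n\le p\le n$, inequality \eqref{2.4} fails for some intersection of $B^n$ with a half-space.
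\end{theorem}

The next theorem gives a correct substitute for \eqref{2.4}. Up to an absolute factor in $\Phi_\alpha^{1/\alpha}$, the optimal competitor is a ball of dimension about $\alpha$, however large $n$ may be.

\begin{theorem}\label{T5.4}
There are absolute constants $c_1,c_2>0$ such that, for $1\le\alpha\le n-1$,
\[
\sqrt{\pi\alpha/e}\le\inf_K\Phi_\alpha(K)^{1/\alpha}\le c_1\sqrt\alpha,\qquad \Phi_\alpha(B^n)^{1/\alpha}\ge c_2\sqrt n .
\]
The infimum is taken over all convex bodies in $\R^n$.
\end{theorem}

The functionals $\Phi_\alpha$ and $Q_k$ are continuous on convex bodies. So each counterexample can be replaced by a nearby body with smooth boundary of positive curvature.

We now prove the four theorems.

\begin{proof}[Proof of Theorem \ref{T5.1}]
Let $j=n-k$, so that $1\le j<n-1$. By \eqref{3.5},
\begin{equation}\label{5.1}
\frac{V_j(B^n)E_j(B^n)}{V_j(B^{n-1})E_j(B^{n-1})}=\frac{2n^2(k-1)}{k(n-1)(n+k)}
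=1+\frac{(n-k)\big((k-2)n-k\big)}{k(n-1)(n+k)} .
\end{equation}
For $k\ge3$ we have $(k-2)n-k\ge n-k>0$, so the ratio exceeds one. By Lemma \ref{L3.3},
\[
V_j(Z_\varepsilon^{n-1})E_j(Z_\varepsilon^{n-1})<V_j(B^n)E_j(B^n)
\]
for small $\varepsilon$. It remains to apply \eqref{3.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.2}]
The first statement follows from \eqref{3.2} and Theorem \ref{T5.1} with $k=n-1$. By \eqref{3.5},
\begin{equation}\label{5.2}
\Phi_1(B^m)=\frac{\sqrt\pi\,m\cdot m!}{(m-1)\,\Gamma(m+\frac12)} .
\end{equation}
This equals $24/5$ for $m=3$ and is asymptotic to $\sqrt{\pi m}$ as $m\to\infty$. Lemma \ref{L3.3} with $m=3$ gives $\inf_K\Phi_1(K)\le24/5$. The remaining statements follow from \eqref{3.2}, because $b_{n-1}/b_n$ is less than one and tends to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.3}]
By Proposition \ref{P4.3}, it is enough to choose $\tau$ so that the quantity $\Lambda$ in \eqref{4.5} stays below a constant less than one. We treat two ranges separately.

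If $\alpha\ge n/2$, take $\tau^2=\frac23n^{-1/2}$. The first term of $\Lambda$ equals $8/9$, and the second one is $O(1/p)$. Since $p\tau^2/2\ge\frac23\log n$, the third term is $O(n^{1/2}n^{-2/3})$. Hence $\Lambda\le8/9+o(1)$.

If $1\le\alpha<n/2$, then $p>n/2$, and we take $\tau^2=n^{-3/4}$. The first two terms of $\Lambda$ are $O(n^{-1/2})$, and the third one is at most $2n^{5/4}\exp(-n^{1/4}/4)$. Hence $\Lambda=o(1)$.

In both ranges $\tau\to0$ and $n\tau^2\to\infty$, and the estimates are uniform in $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.4}]
By H\"older's inequality, $\Phi_\alpha(K)^{1/\alpha}$ is a nondecreasing function of $\alpha$.

For the lower bound, let $j=\lfloor\alpha\rfloor\ge\alpha/2$ and $k=n-j$. We use the inequality $j!\,V_j(K)\le V_1(K)^j$ of Chevet \cite{Ch} and McMullen \cite{Mc}, which holds for all convex bodies. Together with \eqref{3.1} and $Q_k\ge1$, it gives
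\[
\Phi_j(K)\ge j!\,V_j(K)E_j(K)\ge\frac{(2\pi)^j}{\kappa_j}.
\]
Integrating $e^{-|x|^2/2}$ over $\sqrt j\,B^j$, we see that $\kappa_j\le(2\pi e/j)^{j/2}$. Therefore
\[
\Phi_\alpha(K)^{1/\alpha}\ge\Phi_j(K)^{1/j}\ge\sqrt{2\pi j/e}\ge\sqrt{\pi\alpha/e}.
\]

For the upper bound, let $j=\lceil\alpha\rceil$ and $m=j+1\le n$. By \eqref{3.4},
\[
E_j(B^m)=\frac{2m\,\Gamma(\frac m2+1)}{\sqrt\pi\,\Gamma(\frac{m+3}2)}\le2m\le4^j .
\]
Thus $\Phi_\alpha(B^m)^{1/\alpha}\le4b_m\le c_1\sqrt\alpha$. If $m=n$, this is the required bound. If $m<n$, we apply Lemma \ref{L3.3}.

Finally, $E_\alpha(B^n)\ge2^{-\alpha}$, and so $\Phi_\alpha(B^n)^{1/\alpha}\ge b_n/2$.
\end{proof}

\section{Low dimensions and bodies close to a ball}\label{S6}

\subsection{Dimensions four and five}
Formula \eqref{5.2} gives
\[
\Phi_1(B^2)=\frac{16}3,\qquad\Phi_1(B^3)=\frac{24}5,\qquad\Phi_1(B^4)=\frac{512}{105}=\frac{64}{63}\cdot\frac{24}5 .
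\]
The cylinder $K=B^3\times[0,h]\subset\R^4$ has $V_1(K)=4+h$, by the Minkowski additivity of $V_1$, and $E_1(K)\le6/5$. It therefore violates \eqref{2.4} with $n=p=4$ for every height $0<h<4/63$.

In $\R^5$ the order $p=4$ fails as well as $p=5$. Indeed, \eqref{2.3} and \eqref{3.4} give
\[
\Phi_2(B^4)=3\pi^2=29.608\ldots<29.629\ldots=\frac{800}{27}=\Phi_2(B^5),
\]
and Lemma \ref{L3.3} applies.

\subsection{Local minimality of the ball}
All the counterexamples above have $p>2$. For these orders, the failure of \eqref{2.4} cannot be seen by perturbing the ball.

\begin{theorem}\label{T6.1}
Let $2<p\le n$. There is a neighborhood of $B^n$ in the Hausdorff metric in which $\Phi_\alpha(K)>\Phi_\alpha(B^n)$ for every convex body $K$ other than a ball.
\end{theorem}

The proof uses expansions in spherical harmonics. This method is due to Fuglede \cite{Fu}, and it was applied to Riesz energies in \cite{F2M3}.

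\begin{proof}
Suppose that bodies $K_i\to B=B^n$ are not balls and satisfy $\Phi_\alpha(K_i)\le\Phi_\alpha(B)$. After similarities we may assume that $K_i$ has volume $\kappa_n$ and centroid $0$. Write its radial function as $1+u_i$. Then $u_i\to0$ uniformly. Also $\nabla u_i\to0$ in $L^\infty$, since the distance from the origin to a tangent plane of $K_i$ equals $(1+u_i)^2\big((1+u_i)^2+|\nabla u_i|^2\big)^{-1/2}$ and tends to one uniformly.

Put
\[
\varepsilon_i=\|u_i\|_{L^2(\sigma)}>0,\qquad v_i=u_i/\varepsilon_i,\qquad \rho_i=V_1(K_i)/b_n .
\]
The normalization means that $\int(1+u_i)^nd\sigma=1$ and $\int(1+u_i)^{n+1}\theta\,d\sigma=0$. Hence
\begin{equation}\label{6.1}
\int u_i\,d\sigma=-\frac{n-1}2\,\varepsilon_i^2+o(\varepsilon_i^2),\qquad \int u_i\theta\,d\sigma=O(\varepsilon_i^2).
\end{equation}

\emph{Step 1: the energy.} Let $T$ be the operator on $L^2(\sigma)$ with the kernel $|\theta-\theta'|^{-\alpha}$. It is bounded because $\alpha<n-1$. By the Funk--Hecke formula (see, e.g., \cite{Be}), it acts on spherical harmonics of degree $l$ as multiplication by $\lambda_l$, where
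\begin{equation}\label{6.2}
\lambda_0=e_\alpha,\qquad\lambda_{l+1}=\frac{l+\alpha/2}{l+\nu-1}\,\lambda_l .
\end{equation}

For a signed measure $\mu$ such that $|\mu|$ has finite energy, we have \cite{La}
\begin{equation}\label{6.3}
D(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^\alpha}=c(n,\alpha)\int|\widehat\mu(y)|^2|y|^{\alpha-n}dy,\qquad c(n,\alpha)>0 .
\end{equation}
The potential $w=1_B*|\cdot|^{-\alpha}$ is radial and of class $C^1$. By the divergence theorem, its radial derivative on the unit sphere equals $-\omega_n\lambda_1$. The function $g_i=1_{K_i}-1_B$ has integral zero. Subtracting from $w$ its value on the sphere and using polar coordinates, we get
\[
2\int wg_i\,dx=-\omega_n^2\lambda_1\varepsilon_i^2+o(\varepsilon_i^2).
\]
Since $D(1_{K_i})=D(1_B)+2\int wg_i\,dx+D(g_i)$, it follows that
\begin{equation}\label{6.4}
\frac{E_\alpha(K_i)}{E_\alpha(B)}=1+\frac{n^2}{E_\alpha(B)}\Big(\frac{D(g_i)}{\omega_n^2}-\lambda_1\varepsilon_i^2\Big)+o(\varepsilon_i^2).
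\end{equation}

\emph{Step 2: compactness.} We have $D(g_i)\ge0$. So \eqref{6.4} and the assumption $\Phi_\alpha(K_i)\le\Phi_\alpha(B)$ give $\rho_i\le1+O(\varepsilon_i^2)$.

For $F\in G(n,2)$, the perimeter of $K_i\cap F$ is at most that of the projection of $K_i$ onto $F$. This means that
\[
\int\limits_{\Sb^{n-1}\cap F}\sqrt{(1+u_i)^2+(u_i')^2}\le\int\limits_{\Sb^{n-1}\cap F}h_{K_i},
\]
where the prime is the derivative along the great circle. Averaging over $F$, and recalling that $u_i$ and $\nabla u_i$ are uniformly small, we obtain
\[
\rho_i\ge1+\int u_i\,d\sigma+c\int|\nabla u_i|^2d\sigma
\]
with some $c=c(n)>0$. In view of \eqref{6.1}, the sequence $v_i$ is bounded in $H^1$. Passing to a subsequence, we may assume that $v_i\to v$ in $L^2$, where $v\in H^1$ and $\|v\|_{L^2(\sigma)}=1$. Let $a_l$ be the squared norm of the component of $v$ of degree $l$. By \eqref{6.1}, $a_0=a_1=0$.

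\emph{Step 3: passage to the limit.} Let $Y$ be a smooth vector field on the sphere and $\varphi_t$ its flow. Then
\[
h_{K_i}(\theta)\ge\big(1+u_i(\varphi_{\varepsilon_i}\theta)\big)\langle\varphi_{\varepsilon_i}\theta,\theta\rangle .
\]
Here $\langle\varphi_{\varepsilon}\theta,\theta\rangle=1-\frac12\varepsilon^2|Y|^2+O(\varepsilon^3)$, and a change of variables gives
\[
\int u_i\circ\varphi_{\varepsilon_i}\,d\sigma=\int u_i\,d\sigma-\varepsilon_i^2\int v_i\operatorname{div}Y\,d\sigma+O(\varepsilon_i^3).
\]
Therefore
\[
\liminf\frac{\rho_i-1}{\varepsilon_i^2}\ge-\frac{n-1}2+\int\Big(\langle\nabla v,Y\rangle-\frac12|Y|^2\Big)d\sigma .
\]
Let $Y$ tend to $\nabla v$ in $L^2$. Since $l(l+n-2)-(n-1)=(l-1)(l+n-1)$, we arrive at
\begin{equation}\label{6.5}
\liminf\frac{\rho_i-1}{\varepsilon_i^2}\ge\frac12\sum_{l\ge2}(l-1)(l+n-1)a_l .
\end{equation}

The measures $\varepsilon_i^{-1}g_i\,dx$ converge weakly to $\omega_nv\sigma$, and their Fourier transforms converge pointwise. By \eqref{6.3} and Fatou's lemma,
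\[
\liminf\frac{D(g_i)}{\varepsilon_i^2}\ge\omega_n^2\sum_{l\ge2}\lambda_la_l .
\]
Combining this with \eqref{6.4} and \eqref{6.5}, we find that
\begin{equation}\label{6.6}
\liminf\frac1{\varepsilon_i^2}\log\frac{\Phi_\alpha(K_i)}{\Phi_\alpha(B)}
\ge\sum_{l\ge2}a_l\Big(\frac\alpha2(l-1)(l+n-1)-\frac{n^2(\lambda_1-\lambda_l)}{E_\alpha(B)}\Big).
\end{equation}

By \eqref{6.2}, the sequence $\lambda_l$ decreases, $\lambda_1=\alpha e_\alpha/(2\nu-2)$, and
\[
\lambda_l-\lambda_{l+1}=\frac{p-2}{l+\nu-1}\,\lambda_l\le\frac{p-2}{\nu}\,\lambda_1\qquad(l\ge1).
\]
With \eqref{3.6}, this yields
\[
\frac{n^2(\lambda_1-\lambda_l)}{E_\alpha(B)}\le\frac\alpha2(l-1)(p-1).
\]
As $p-1=n-\alpha$, the coefficient of $a_l$ in \eqref{6.6} is at least $\frac\alpha2(l-1)(l-1+\alpha)$. The right-hand side of \eqref{6.6} is thus positive, which contradicts the choice of $K_i$.
\end{proof}

\subsection{The remaining cases}
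For $k=1,2$ the ratio \eqref{5.1} is less than one, so the argument of Theorem \ref{T5.1} gives nothing for chords or for plane sections. In particular, we do not decide \eqref{2.4} for $n=p=3$; Theorem \ref{T6.1} proves it only near the ball. Nor do we know whether $\sqrt n\log n$ is the true size of the smallest order for which \eqref{2.4} fails.

By \eqref{5.1}, the three-dimensional ball has the least value of $\Phi_1$ among balls of all dimensions. This suggests the following replacement for the case $p=n$ of \eqref{2.4}.

\begin{conjecture}
In every dimension $n\ge3$, every convex body satisfies $V_1(K)E_1(K)\ge24/5$.
\end{conjecture}

Lemma \ref{L3.3} shows that the constant $24/5$ could not be increased. By \eqref{3.2}, the inequality does hold with the constant $\pi$.

\end{document}
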